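\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\Pol{\mathcal P}

\title[A dimension-free multiplier theorem]
{A dimension-free Fourier multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$. We show that every bounded
holomorphic operator-valued function on a ball in $\C^n$ of radius greater than
$\sqrt{p^*-1}$, evaluated at the Riesz transforms, is bounded on $L^p(\R^n)$
with a constant independent of $n$. The radius is optimal. We also obtain
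multiplier theorems of Mikhlin type whose hypotheses and constants do not
involve the dimension, and we show that analyticity cannot be dispensed with.
The proofs combine Littlewood-Paley-Stein theory with finite propagation speed
and optimal transport.
\end{abstract}

\maketitle

\footnotetext{\emph{2020 Mathematics Subject Classification:} primary 42B15;
secondary 42B20, 42B25, 47A60.\\
\emph{Key words and phrases:} Fourier multipliers, Riesz transforms,
$g$-functions, dimension-free estimates, finite propagation speed.}

\section{Introduction}

This paper is concerned with the following problem: which conditions on the size
of a symbol $m$ on $\R^n$ make it an $L^p$ Fourier multiplier, with a norm that
does not grow with $n$? Our principal result is Theorem \ref{main}. If $F$ is a
bounded holomorphic function on the ball $\{|\zeta|<\varrho\}$ in $\C^n$, whose
values are operators between Hilbert spaces, and if $\varrho>\sqrt{p^*-1}$, then
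the function $F(R_1,\dots,R_n)$ of the Riesz transforms has $L^p$ norm at most
$c_{p,\varrho}\sup\|F\|$. For $\varrho<\sqrt{p^*-1}$ no such estimate holds.
Behind this lies the bound
\[
c_p\,(d+1)^2\,(p^*-1)^{d/2}\sup_{|\xi|=1}\|A(\xi)\|
\]
for the multiplier $A(\xi)/|\xi|^d$, where $A$ is any homogeneous polynomial of
degree $d$. Symbols that are not homogeneous are covered by Theorems \ref{cone}
and \ref{mikhlin}. In particular, the conditions
\[
\|\partial_e^k m(\xi)\|\le B^k\,k!\,|\xi|^{-k},\qquad k\ge0,\quad |e|=1,
\]
imply a dimension-free $L^p$ bound in an interval around $p=2$ that depends only
on $B$. A faster growth in $k$ implies such a bound for no $p\ne2$.

We follow the Littlewood-Paley-Stein scheme \cite{St1}, in the form in which
Nowak and Sj\"ogren \cite{NS} applied it to Jacobi expansions. There a Riesz
transform is placed between two square functions. One of them is tested against
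a weight, a piece of the semigroup is moved onto that weight, and the auxiliary
operators that arise are dominated pointwise by the semigroup itself. For a
general symbol we have no pointwise domination, and we replace it by a
domination of weights, which comes from finite propagation speed. The exact
radius is then obtained from the concavity of entropy along optimal transport.

The problem goes back to Stein \cite{St2}. He proved that the vector of Riesz
transforms has dimension-free $L^p$ bounds, and asked for a formulation of this
part of harmonic analysis that displays the uniformity in $n$. The
Mikhlin-H\"ormander theorem \cite{Ho} is not of this kind, since both its
constant and the number of derivatives it requires depend on $n$. As far as we
know, dimension-free bounds have been available only for symbols with a special
structure. Radial symbols are treated by the functional calculus of Stein
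\cite{St1}, Cowling \cite{Co}, and Carbonaro and Dragi\v cevi\'c \cite{CD}.
Ba\~nuelos and Bogdan \cite{BB} treat symbols built from L\'evy measures. Junge,
Mei and Parcet \cite{JMP} obtain dimension-free constants under a smoothness
condition whose order still exceeds $n/2$.

For Riesz transforms of order $d$, the methods of Duoandikoetxea and Rubio de
Francia \cite{DR} and of Pisier \cite{Pi}, or an iteration of Stein's theorem,
give bounds in terms of a Hilbert-Schmidt or matrix norm of the coefficients of
$A$. For a scalar polynomial with random signs these norms are at least of order
$n^{d/4}$, while the supremum on the sphere is of order $n^{1/2}$. Even the
single quadratic symbol of the Beurling-Ahlfors transform on differential forms
long had only bounds growing with $n$, see \cite{Hy,PSW}. Recently Agazzi et
al.\ \cite{Ag} proved that the planar transform has norm $p^*-1$, and announced
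the extension to forms. For dimension-free weak type estimates of orders one and
two, see \cite{OSS,BS}. We do not improve the constants in these results on
operators of low order. What is new here is that all orders and all symbols are
allowed, with the exact rate of growth in the order.

The material is arranged as follows. Section \ref{sec:prel} fixes the notation
and lists the known results that we use. Section \ref{sec:aux} treats operators
with finite propagation and proves the sharp estimate at one scale. The scales
are summed in Section \ref{sec:square} by means of square functions. Section
\ref{sec:mult} contains the multiplier theorems, the examples showing their
sharpness, and an application to elliptic systems.

\section{Preliminaries}\label{sec:prel}

Throughout, $n\ge2$, and $E_1,E_2$ are complex Hilbert spaces of finite but
arbitrary dimension. A symbol $m$ is a function on $\R^n$ with values in
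$\mathcal L(E_1,E_2)$, and $\|\cdot\|$ is the operator norm. We put
$T_mf=(m\widehat f\,)^\vee$, where
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, and we write $\|m\|_{\M_p}$ for
the norm of $T_m\colon L^p(\R^n;E_1)\to L^p(\R^n;E_2)$. Then
$\|m\|_{\M_p}=\|m^*\|_{\M_{p'}}$. The Riesz transform $R_j$ has symbol
$i\xi_j/|\xi|$, and $D=-i\nabla$. For $\zeta\in\C^n$ we write $|\zeta|$ for the
Euclidean norm and $\zeta\cdot\zeta=\sum\zeta_j^2$.

The letter $C$ denotes an absolute constant, and any other constant depends only
on its subscripts. \emph{No constant depends on $n$, $E_1$ or $E_2$.}

For an integer $d\ge0$, let $\Pol_d$ be the set of homogeneous polynomials $A$ of
degree $d$, with values in $\mathcal L(E_1,E_2)$, such that
\[
\|A(\xi)\|\le|\xi|^d,\qquad \xi\in\R^n .
\]

Let $H_t=e^{t\Delta}$ be the heat semigroup, and set
\[
H_*f=\sup_{t>0}|H_tf|,\qquad
g_k(f)=\Big(\int_0^\infty|(t\Delta)^kH_tf|^2\,\frac{dt}t\Big)^{1/2}.
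\]
Stein's theorems on symmetric diffusion semigroups
\cite[Chapters III and IV]{St1} give
\begin{equation}\label{stein}
\|H_*f\|_p+\|g_1(f)\|_p+\|g_2(f)\|_p\le c_p\|f\|_p,\qquad 1<p<\infty .
\end{equation}
The bounds for $g_k$ extend to Hilbert space valued $f$: apply them to a linear
combination of the coordinates of $f$ with independent Gaussian coefficients,
and average. We abbreviate $f_t=t\Delta H_tf$. Integrating $\partial_t|f_t|^2$
gives $\sup_t|f_t|^2\le2g_1(f)(g_1(f)+g_2(f))$, and therefore
\begin{equation}\label{ellp}
\int_0^\infty\|f_t\|_p^p\,\frac{dt}t
\le\int\sup_t|f_t|^{p-2}g_1(f)^2\,dx\le c_p\|f\|_p^p,\qquad 2\le p<\infty .
\end{equation}

We need the Euclidean case of Wang's Harnack inequality \cite{Wa}. For $f\ge0$
and $\alpha>1$,
\begin{equation}\label{harnack}
H_tf(y)\le\big(H_t(f^\alpha)(x)\big)^{1/\alpha}
\exp\Big(\frac{|x-y|^2}{4(\alpha-1)t}\Big).
\end{equation}
This is H\"older's inequality for the Gaussian measure centered at $x$. The
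exponential is the $L^{\alpha'}$ norm of the quotient of the two heat kernels.

The entropy of a compactly supported probability density $\rho$ is
$h(\rho)=-\int\rho\log\rho$. By Jensen's inequality,
\begin{equation}\label{gibbs}
h(\rho)+\int\rho\log k\le0\qquad\text{whenever } k\ge0,\ \int k\le1 .
\end{equation}
Let $\rho_0,\rho_1$ be bounded, compactly supported probability densities. Let
$(X_0,X_1)$ minimize $\mathbb E|X_0-X_1|^2$ among the pairs of random vectors
with these densities. McCann's theorem \cite{Mc} states that, for
$0\le\vartheta\le1$, the vector $X_\vartheta=(1-\vartheta)X_0+\vartheta X_1$ has
a density $\rho_\vartheta$, and
\begin{equation}\label{mccann}
h(\rho_\vartheta)\ge(1-\vartheta)h(\rho_0)+\vartheta h(\rho_1).
\end{equation}

\section{The auxiliary operators}\label{sec:aux}

We call a multiplier operator $T$ an \emph{$r$-local contraction} if its norm on
$L^2$ is at most $1$, and $\langle Tu,v\rangle=0$ whenever the supports of
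$u,v\in L^2$ are at distance greater than $r$. The adjoint of such an operator
is of the same kind.

Divide $\R^n$ into congruent cubes $Q_i$ of diameter $\delta$ and volume $|Q|$,
and write $i\sim j$ if $\dist(Q_i,Q_j)\le r$. We identify a real sequence
$(\phi_i)$ with the function $\phi$ that equals $\phi_i$ on $Q_i$.

\begin{lem}\label{weights}
Let $T$ be an $r$-local contraction.
\begin{enumerate}
\item[(a)] Let $u,v\in L^2$ be carried by finitely many cubes, $Q_i$, $i\in I$,
and $Q_j$, $j\in J$, respectively. If $\psi_j\le\phi_i$ for all $i\in I$ and
$j\in J$ with $i\sim j$, then
\[
|\langle Tu,v\rangle|\le\|e^{\phi}u\|_2\,\|e^{-\psi}v\|_2 .
\]
\item[(b)] If $V$ is positive, bounded and continuous, and $u\in L^2$, then
\[
\int|Tu|^2V\,dx\le\int|u(x)|^2\sup_{|y-x|\le r}V(y)\,dx .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tilde u=e^\phi u$, $\tilde v=e^{-\psi}v$ and
\[
\Theta(z)=\big\langle e^{z\psi}T(e^{-z\phi}\tilde u),\tilde v\big\rangle
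=\sum_{i\sim j}e^{z(\psi_j-\phi_i)}
\big\langle T(\tilde u1_{Q_i}),\tilde v1_{Q_j}\big\rangle .
\]
This entire function is bounded for $\re z\ge0$. On the imaginary axis its
modulus is at most $\|\tilde u\|_2\|\tilde v\|_2$. By the Phragm\'en-Lindel\"of
principle the same bound holds at $z=1$, which is (a).

For (b), choose $e^{2\psi_j}=\sup_{Q_j}V$ and $\phi_i=\max_{j\sim i}\psi_j$. By
(a), duality and density, $\|e^\psi Tu\|_2\le\|e^\phi u\|_2$. This is (b) with
$r+2\delta$ in place of $r$, and we let $\delta\to0$.
\end{proof}

The next estimate determines the radius in Theorem \ref{main}.

\begin{prop}\label{key}
Let $T$ be an $r$-local contraction, $1<p<\infty$ and $s=|1-2/p|$. Then
\[
\|TH_t\|_{L^p\to L^p}\le\exp\Big(\frac{s^2}{1-s^2}\cdot\frac{r^2}{4t}\Big),
\qquad t>0 .
\]
\end{prop}

\begin{proof}
The case $p=2$ is trivial. Since $T$ commutes with $H_t$, by duality we may
assume $1<p<2$. Let $f$ and $v$ be continuous and compactly supported, with
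$\|f\|_p=\|v\|_{p'}=1$. Put $u=H_tf$, and assume that $\langle Tu,v\rangle\ne0$.

Let $\bar u$ be the step function equal to $\sup_{Q_i}H_t|f|$ on $Q_i$, and let
$\bar v$ equal $(|Q|^{-1}\int_{Q_j}|v|^2)^{1/2}$ on $Q_j$. Since $p'\ge2$, we
have $\|\bar v\|_{p'}\le1$. Put $a_i=\int_{Q_i}\bar u^2>0$ and
$b_j=\int_{Q_j}\bar v^2$. Let $J=\{j:b_j>0\}$, and let $I$ consist of those $i$
with $i\sim j$ for some $j\in J$. Both sets are finite, and only the part of $u$
on the cubes $Q_i$, $i\in I$, contributes to $\langle Tu,v\rangle$. By Lemma
\ref{weights}(a),
\begin{equation}\label{primal}
2\log|\langle Tu,v\rangle|\le
\inf\Big\{\log\sum_{i\in I}a_ie^{\phi_i}+\log\sum_{j\in J}b_je^{-\psi_j}
\ :\ \psi_j\le\phi_i\text{ for }i\sim j\Big\}.
\end{equation}

This is a finite-dimensional convex problem with affine constraints and a finite
infimum, so it has Lagrange multipliers \cite[Theorem 28.2]{Ro}. That is, there
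are numbers $\pi_{ij}\ge0$, vanishing unless $i\sim j$, such that the infimum
equals the unconstrained infimum of
\[
\log\sum_ia_ie^{\phi_i}-\sum_i\alpha_i\phi_i
+\log\sum_jb_je^{-\psi_j}+\sum_j\beta_j\psi_j ,
\]
where $\alpha_i=\sum_j\pi_{ij}$ and $\beta_j=\sum_i\pi_{ij}$. Adding a constant
to $\phi$, we see that $\sum\pi_{ij}=1$. Let $e^{\phi_i}\to\alpha_i/a_i$ and
$e^{-\psi_j}\to\beta_j/b_j$. It follows that the right-hand side of
\eqref{primal} is at most
\[
\sum_i\alpha_i\log\frac{a_i}{\alpha_i}+\sum_j\beta_j\log\frac{b_j}{\beta_j}.
\]
In terms of the probability densities $\rho_0=|Q|^{-1}\sum\alpha_i1_{Q_i}$ and
$\rho_1=|Q|^{-1}\sum\beta_j1_{Q_j}$, this says that
\begin{equation}\label{dual}
\log|\langle Tu,v\rangle|\le\tfrac12h(\rho_0)+\tfrac12h(\rho_1)
+\int\rho_0\log\bar u+\int\rho_1\log\bar v .
\end{equation}

The numbers $\pi_{ij}$ give a coupling of $\rho_0$ and $\rho_1$ in which no mass
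moves farther than $r+2\delta$. Hence the optimal pair satisfies
$\mathbb E|X_0-X_1|^2\le(r+2\delta)^2$. Take $\vartheta=1-p/2$. Then
$(1-\vartheta)/p=\vartheta/p+1/p'=1/2$, and \eqref{mccann} gives
\[
\tfrac12h(\rho_0)+\tfrac12h(\rho_1)
\le\frac1p\,h(\rho_\vartheta)+\frac1{p'}\,h(\rho_1).
\]
By \eqref{harnack} with $\alpha=p$,
\[
\log\bar u(X_0)\le\frac1p\log H_t(|f|^p)(X_\vartheta)
+\frac{(\vartheta|X_0-X_1|+\delta)^2}{4(p-1)t}.
\]
Take expectations and insert both estimates in \eqref{dual}. The result is
\begin{align*}
\log|\langle Tu,v\rangle|
&\le\frac1p\Big(h(\rho_\vartheta)+\int\rho_\vartheta\log H_t(|f|^p)\Big)
+\frac1{p'}\Big(h(\rho_1)+\int\rho_1\log\bar v^{\,p'}\Big)\\
&\quad+\frac{(\vartheta r+3\delta)^2}{4(p-1)t}.
\end{align*}
The first two terms are nonpositive by \eqref{gibbs}. It remains to let
$\delta\to0$ and to note that $\vartheta^2/(p-1)=s^2/(1-s^2)$.
\end{proof}

For $A\in\Pol_d$ and $t>0$ define
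\[
K^A_t=\frac{t^{d/2}}{\Gamma(d/2+1)}\,A(D)H_t .
\]
We shall write $K_t^A$ as an average of local contractions. The use of the wave
equation for such a purpose is due to Cheeger, Gromov and Taylor \cite{CGT}, and
Sikora \cite{Si} combined it with the locality of a differential operator.
Consider the probability measure
\[
d\nu(\eta)=\frac{\eta^{d/2}e^{-\eta}}{\Gamma(d/2+1)}\,d\eta,\qquad \eta>0,
\]
for which
\begin{equation}\label{gamma}
\int e^{\lambda\eta}\,d\nu(\eta)=(1-\lambda)^{-d/2-1},\qquad\lambda<1 .
\end{equation}

\begin{lem}\label{bessel}
Let $A\in\Pol_d$, and let $L_r$ be the operator with symbol
$A(\xi)|\xi|^{-d}J_d(r|\xi|)$, where $J_d$ is the Bessel function. Then $L_r$ is
an $r$-local contraction, and
\[
K_t^A=\int L_{2\sqrt{t\eta}}\,d\nu(\eta).
\]
\end{lem}

\begin{proof}
Since $|J_d|\le1$, the operator $L_r$ is a contraction on $L^2$. By Poisson's
integral for $J_d$, it is a multiple of
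\[
A(D)\int_{-r}^r(r^2-\tau^2)^{d-1/2}\cos\big(\tau\sqrt{-\Delta}\big)\,d\tau .
\]
The wave equation has propagation speed $1$, and $A(D)$ does not increase
supports. Thus $L_r$ is $r$-local. Termwise integration of the series
\[
J_d(2\sqrt{x\eta})=\sum_{k\ge0}\frac{(-1)^k(x\eta)^{k+d/2}}{k!\,(k+d)!}
\]
gives $\int_0^\infty J_d(2\sqrt{x\eta})\,\eta^{d/2}e^{-\eta}\,d\eta
=x^{d/2}e^{-x}$. Now put $x=t|\xi|^2$.
\end{proof}

\begin{cor}\label{single}
Let $A\in\Pol_d$ and $t>0$.
\begin{enumerate}
\item[(a)] For $1<p<\infty$ we have
$\|K_t^A\|_{L^p\to L^p}\le2(p^*-1)^{d/2}$.
\item[(b)] If $V$ is positive, bounded and continuous, and $u\in L^2$, then
\[
\int|K_t^Au|^2V\,dx\le
\int|u(x)|^2\int\sup_{|y-x|^2\le4t\eta}V(y)\,d\nu(\eta)\,dx .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Item (b) follows from Lemma \ref{bessel}, Jensen's inequality and Lemma
\ref{weights}(b). It contains the case $p=2$ of (a). For $p\ne2$ let
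$s=|1-2/p|$, and write $K_t^A=(1-s)^{-d/2}K^A_{(1-s)t}H_{st}$. Proposition
\ref{key}, with $r^2=4(1-s)t\eta$ and time $st$, and \eqref{gamma} give
\[
\|K_t^A\|_{L^p\to L^p}\le(1-s)^{-d/2}\int e^{s\eta/(1+s)}\,d\nu(\eta)
=(1+s)\Big(\frac{1+s}{1-s}\Big)^{d/2}.
\]
Finally, $(1+s)/(1-s)=p^*-1$.
\end{proof}

\section{Square functions}\label{sec:square}

Fix $d\ge0$, put $N=d+3$, and let $t\mapsto A_t$ be a continuous map from
$(0,\infty)$ to $\Pol_d$. Write $K_t=K^{A_t}_{Nt}$, and recall that
$f_t=t\Delta H_tf$. We shall estimate the square function
\[
\mathcal G(f)=\Big(\int_0^\infty|H_tK_tf_t|^2\,\frac{dt}t\Big)^{1/2}.
\]

\begin{thm}\label{square}
For $2<p<\infty$ and $f\in C_c^\infty(\R^n;E_1)$,
\[
\|\mathcal G(f)\|_p\le c_p\,(d+1)\,(p-1)^{d/2}\,\|f\|_p .
\]
\end{thm}

The proof is modeled on the Burkholder-Rosenthal inequality for martingales
\cite{Bu}. We split the heat extension of a weight into two parts. The first
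varies slowly, and is handled by Corollary \ref{single}(b). The second is
summable over the scales, and is handled by Corollary \ref{single}(a).

\begin{lem}\label{split}
Let $1<q<\infty$ and $\Lambda>0$. Let $w\ge0$ be continuous and compactly
supported, with $\|w\|_q=1$. Then there is a function $\widetilde w$ with
$\|\widetilde w\|_q\le c_q$, and $H_tw\le V_t+Z_t$ for all $t>0$, where $V_t$ is
positive, bounded and continuous, $Z_t\ge0$, and
\begin{gather}
V_t(y)\le4\,e^{|x-y|^2/(\Lambda t)}\,\widetilde w(x),
\qquad x,y\in\R^n,\label{slow}\\
\int_0^\infty\|Z_t\|_q^q\,\frac{dt}t\le q'\Lambda .\label{rare}
\end{gather}
\end{lem}

\begin{proof}
Put $W_t=H_tw$ and $G_t=H_{\Lambda t}(W_t^{q/2})$, and define
\[
V_t=(2G_t)^{2/q},\qquad Z_t=W_t\,1_{\{W_t>V_t\}},\qquad
\widetilde w=\Big(H_*\big((H_*w)^{3q/4}\big)\Big)^{4/(3q)} .
\]
The bound for $\widetilde w$ follows from \eqref{stein} with the exponents $4/3$
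and $q$. Since $W_t\le H_*w$, inequality \eqref{harnack} with $\alpha=3/2$ gives
\[
G_t(y)\le e^{|x-y|^2/(2\Lambda t)}\,\widetilde w(x)^{q/2},
\]
which implies \eqref{slow}.

Where $Z_t\ne0$ we have $W_t^{q/2}\le2(W_t^{q/2}-G_t)$. By Plancherel's theorem
and the inequality $(1-e^{-x})^2\le x$,
\[
\|Z_t\|_q^q\le4\big\|(I-H_{\Lambda t})W_t^{q/2}\big\|_2^2
\le4\Lambda t\,\big\|\nabla W_t^{q/2}\big\|_2^2
=\Lambda t\,q^2\int W_t^{q-2}|\nabla W_t|^2\,dx .
\]
Now use the basic identity of Littlewood-Paley-Stein theory,
\[
(\Delta-\partial_t)W_t^q=q(q-1)W_t^{q-2}|\nabla W_t|^2 .
\]
It may be integrated over $\R^n$. Indeed, $W_t$ is positive and has Gaussian
decay, and the derivatives of $\log W_t$ grow at most polynomially, all locally
uniformly in $t>0$. We get
$\|Z_t\|_q^q\le-q'\Lambda t\,\partial_t\|W_t\|_q^q$, and \eqref{rare} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
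Let $q$ be the exponent conjugate to $p/2$. Take $w$ as in Lemma \ref{split},
and let $\Lambda=4N^2$. Since $|H_tu|^2\le H_t(|u|^2)$ and $H_t$ is symmetric,
\[
\int\mathcal G(f)^2w\,dx
\le\int_0^\infty\!\!\int|K_tf_t|^2\,H_tw\,dx\,\frac{dt}t
\le\mathcal I_1+\mathcal I_2 ,
\]
where $\mathcal I_1$ and $\mathcal I_2$ are the integrals with $V_t$ and $Z_t$ in
place of $H_tw$.

By \eqref{slow} and \eqref{gamma},
\[
\int\sup_{|y-x|^2\le4Nt\eta}V_t(y)\,d\nu(\eta)
\le4\Big(1-\frac1N\Big)^{-(N-1)/2}\widetilde w(x)\le8\,\widetilde w(x).
\]
Corollary \ref{single}(b), H\"older's inequality and \eqref{stein} then yield
\[
\mathcal I_1\le8\int g_1(f)^2\,\widetilde w\,dx\le c_p\|f\|_p^2 .
\]
For $\mathcal I_2$ we use H\"older's inequality in $(x,t)$, followed by
Corollary \ref{single}(a), \eqref{ellp} and \eqref{rare}:
\[
\mathcal I_2\le\Big(\int_0^\infty\|K_tf_t\|_p^p\,\frac{dt}t\Big)^{2/p}
(q'\Lambda)^{1/q}\le c_pN^2(p-1)^d\|f\|_p^2 .
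\]
Taking the supremum over $w$ completes the proof.
\end{proof}

\section{Functions of Riesz transforms and Mikhlin multipliers}\label{sec:mult}

Given a continuous map $t\mapsto A_t$ from $(0,\infty)$ to $\Pol_d$, consider the
symbol
\begin{equation}\label{laplace}
m(\xi)=\frac1{\Gamma(d/2+2)}\int_0^\infty
A_t(\xi)\,|\xi|^4e^{-t|\xi|^2}\,t^{d/2+1}\,dt .
\end{equation}
If $A_t=A$ for all $t$, then $m(\xi)=A(\xi)/|\xi|^d$.

\begin{prop}\label{poly}
For $1<p<\infty$, every symbol of the form \eqref{laplace} satisfies
\[
\|m\|_{\M_p}\le c_p\,(d+1)^2\,(p^*-1)^{d/2}.
\]
\end{prop}

\begin{proof}
We have $\|m(\xi)\|\le1$, and $m^*$ is of the same form as $m$. So we may assume
$p>2$. Replace $t$ by $(N+3)t$ in \eqref{laplace}, and form $K_t$ and
$\mathcal G$ from the family $A_{(N+3)t}$. For $f,v\in C_c^\infty$, the theorems
of Plancherel and Fubini give
\[
\langle T_mf,v\rangle=\frac{(d+6)^2}{d/2+1}\Big(1+\frac3N\Big)^{d/2}
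\int_0^\infty\langle H_tK_tf_t,\,t\Delta H_tv\rangle\,\frac{dt}t .
\]
Hence $|\langle T_mf,v\rangle|\le C(d+1)\|\mathcal G(f)\|_p\|g_1(v)\|_{p'}$, and
we conclude by Theorem \ref{square} and \eqref{stein}.
\end{proof}

To see that the factor $(p^*-1)^{d/2}$ is needed, let
$S_d(\zeta)=\zeta^{\otimes d}$. We regard it as a column if $p\le2$ and as a row
if $p>2$. In both cases $\|S_d(\zeta)\|=|\zeta|^d$ for $\zeta\in\C^n$.

\begin{prop}\label{lower}
For $1<p<\infty$ and $d\ge0$,
\[
\liminf_{n\to\infty}\big\|S_d(\xi)/|\xi|^d\big\|_{\M_p}\ge(p^*-1)^{d/2}.
\]
\end{prop}

\begin{proof}
By duality we may take $p\le2$. Let $T$ be the operator in question, and let
$f=e^{-|x|^2/(2p)}$ and $v=e^{-|x|^2/(2p')}$. Then
$\langle f,v\rangle=\|f\|_p\|v\|_{p'}$, and $\widehat f\,\widehat v$ is a
multiple of $e^{-pp'|\xi|^2/2}$. If $X$ is a standard Gaussian vector in $\R^n$,
Plancherel's theorem gives
\[
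|\langle Tf,\nabla^dv\rangle|=(pp')^{-d/2}\,\mathbb E|X|^d\,\|f\|_p\|v\|_{p'}.
\]
The tensor $\nabla^dv/v$ is the sum of $(-x/p')^{\otimes d}$ and further terms,
whose number depends only on $d$. Each of these contains $j\ge1$ copies of the
identity tensor and has length at most $n^{j/2}|x|^{d-2j}$. For fixed $a\ge0$ we
have $\mathbb E|X|^a=(1+o(1))n^{a/2}$, and so
\[
\|\nabla^dv\|_{p'}=(1+o(1))\,(p')^{-d}n^{d/2}\|v\|_{p'} .
\]
The norm of $T$ is thus at least $(1+o(1))(p'/p)^{d/2}$, and $p'/p=p^*-1$.
\end{proof}

We come to our principal result. By $F(R_1,\dots,R_n)$ we mean the operator with
symbol $F(i\xi/|\xi|)$.

\begin{thm}\label{main}
Let $1<p<\infty$ and $\varrho>\sqrt{p^*-1}$. If $F$ is a bounded holomorphic
function on $\{\zeta\in\C^n:|\zeta|<\varrho\}$ with values in
$\mathcal L(E_1,E_2)$, then
\[
\|F(R_1,\dots,R_n)\|_{L^p\to L^p}\le c_{p,\varrho}\sup_{|\zeta|<\varrho}\|F(\zeta)\| ,
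\]
where the constant depends neither on $n$ nor on $E_1,E_2$. For
$1<\varrho<\sqrt{p^*-1}$ there is no such constant.
\end{thm}

\begin{proof}
Assume $\|F\|\le1$. By Cauchy's estimates on complex lines, the homogeneous term
of degree $d$ in the Taylor series of $F$ belongs to $\varrho^{-d}\Pol_d$. Apply
Proposition \ref{poly} and sum over $d$. For the last assertion, take
$F=\varrho^{-d}S_d$ and use Proposition \ref{lower}, letting first $n$ and then
$d$ tend to infinity.
\end{proof}

We pass to symbols that need not be homogeneous. For $K>1$, the set
\[
\Omega_K=\{\zeta\in\C^n:\ \re(\zeta\cdot\zeta)>0,\ |\zeta|^2<K|\zeta\cdot\zeta|\}
\]
is an open conic neighborhood of $\R^n\setminus\{0\}$. We write
$\xi=(\xi_1,\xi')$, and we shall twice use the following remark. Let $m$ be
holomorphic on an open set that is invariant under $(z,w)\mapsto(-z,w)$, where
$z\in\C$ and $w\in\C^{n-1}$. Then $m=m^++zm^-$, where
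\begin{equation}\label{evenodd}
m^+=\frac{m(z,w)+m(-z,w)}2,\qquad m^-=\frac{m(z,w)-m(-z,w)}{2z}
\end{equation}
are holomorphic functions of $(z^2,w)$.

\begin{thm}\label{cone}
Let $1<p<\infty$ and $K>2p^*-1$. If $m$ is bounded and holomorphic on
$\Omega_K$, then
\[
\|m\|_{\M_p}\le c_{p,K}\sup_{\Omega_K}\|m\| .
\]
For $1<K<p^*-1$ there is no such constant.
\end{thm}

\begin{proof}
Assume $\|m\|\le1$, and fix $\varrho>1$ with $p^*-1<\varrho^2<(K-1)/2$. Let
$\re\lambda>0$, $|w|^2<(K-1)/2$ and $z^2=1-w\cdot w$. The point
$\zeta=\sqrt\lambda\,(z,w)$ satisfies $\zeta\cdot\zeta=\lambda$ and
$|\zeta|^2\le|\lambda|(1+2|w|^2)$, so it lies in $\Omega_K$. By \eqref{evenodd},
\[
m\big(\sqrt\lambda\,(z,w)\big)=m^+(\lambda,w)+z\,m^-(\lambda,w),
\]
with $m^\pm$ holomorphic in $(\lambda,w)$. If $w=\varrho e^{i\theta}\omega$ with
$\omega$ a real unit vector, then $|z|^2\ge\varrho^2-1$, and hence
$\|m^\pm(\lambda,w)\|\le c_\varrho$.

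Let $m_d^\pm(\lambda,w)$ be the Taylor terms of degree $d$ in $w$, with
$m_{-1}^-=0$, and put
\[
P_d(\lambda,\xi)=m_d^+(\lambda,\xi')+\xi_1m_{d-1}^-(\lambda,\xi').
\]
This is holomorphic in $\lambda$, and Cauchy's estimates show that
$P_d(\lambda,\cdot)\in c_\varrho\varrho^{-d}\Pol_d$. Moreover,
\begin{equation}\label{series}
m(\xi)=\sum_{d\ge0}P_d(|\xi|^2,\xi)\,|\xi|^{-d},
\end{equation}
uniformly for real $\xi\ne0$. With $a=d/2+2$, define
\[
A_t(\xi)=\frac{\Gamma(a)}{2\pi i}\int_{\re\mu=a}
P_d(\mu/t,\xi)\,\mu^{-a}e^{\mu}\,d\mu .
\]
By Laplace inversion for $\lambda\mapsto P_d(\lambda,\xi)\lambda^{-a}$, the $d$th
term of \eqref{series} is given by \eqref{laplace} with this $A_t$. Stirling's
formula shows that $A_t\in c_\varrho\sqrt a\,\varrho^{-d}\Pol_d$. By Proposition
\ref{poly}, the sum of the $\M_p$ norms in \eqref{series} is at most $c_{p,K}$.

The last assertion follows from Proposition \ref{lower}, since
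$S_d(\zeta)(\zeta\cdot\zeta)^{-d/2}$ is bounded by $K^{d/2}$ on $\Omega_K$.
\end{proof}

The hypothesis of the next theorem involves only real $\xi$.

\begin{thm}\label{mikhlin}
For every $B\ge1$ there is an $\varepsilon_B>0$ with the following property. If
$m\in C^\infty(\R^n\setminus\{0\})$ satisfies
\begin{equation}\label{MB}
\|\partial_e^km(\xi)\|\le B^k\,k!\,|\xi|^{-k},
\qquad k\ge0,\quad|e|=1,\quad\xi\ne0,
\end{equation}
then $\|m\|_{\M_p}\le c_B$ whenever $|1/p-1/2|\le\varepsilon_B$. On the other
hand, for each $p\ne2$ there is a $B$ such that \eqref{MB} implies no bound for
$\|m\|_{\M_p}$ independent of $n,E_1,E_2$.
\end{thm}

We first approximate $m$ by polynomials on a shell. This is done by
Mittag-Leffler's idea of summing a Taylor series along rays, which is
insensitive to the dimension.

\begin{lem}\label{approx}
Assume \eqref{MB}. There are $C_B>1$ and $0<a_B<1$ such that for every $k\ge1$
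some polynomial $P_k$ of degree at most $2k+1$ satisfies
\begin{align*}
\|m(\xi)-P_k(\xi)\|&\le C_B\,a_B^k, &&\xi\in\R^n,\quad 1/2\le|\xi|^2\le2,\\
\|P_k(\zeta)\|&\le C_B^k, &&\zeta\in\C^n,\quad|\zeta|\le1 .
\end{align*}
It depends linearly on finitely many derivatives of $m$ at $(\pm1,0,\dots,0)$.
\end{lem}

\begin{proof}
By polarization, the Taylor term of degree $k$ of $m$ at $\xi$, evaluated at a
complex increment $h$, has norm at most $(4B|h|/|\xi|)^k$. So $m$ extends
holomorphically to each complex ball $|\zeta-\xi|<|\xi|/(8B)$, with $\|m\|\le2$.
The extensions agree, since a nonempty intersection of two such balls is convex
and meets $\R^n$. Let $\Sigma$ be the union of the balls.

Put $\delta=(100B)^{-2}$, and consider the convex set
\[
Y=\{(\lambda,w)\in\R\times\R^{n-1}:\ 1/2\le\lambda\le2,\ |w|^2\le\lambda\}.
\]
Let $(\lambda,w)\in\C^n$ be within $\delta$ of $(\lambda_0,w_0)\in Y$, and let
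$z^2=\lambda-w\cdot w$. Then $z$ is within $\sqrt{5\delta}$ of one of the numbers
$\pm\sqrt{\lambda_0-|w_0|^2}$. Therefore $(z',w)\in\Sigma$ whenever
$|z'-z|\le2\sqrt\delta$. It follows that \eqref{evenodd} defines holomorphic
functions $m^\pm$ of $(\lambda,w)$ in the complex $\delta$-neighborhood of $Y$.
Both are bounded by $2/\sqrt\delta$; for $m^-$ and $|z|<\sqrt\delta$ this is
Schwarz's lemma.

Let $o=(1,0)\in Y$, and note that $|y-o|\le2$ on $Y$. Let $\omega$ map the unit
disc conformally onto $\{\tau\in\C:\dist(\tau,[0,1])<\delta/2\}$, with
$\omega(0)=0$ and $\omega(a_B)=1$ for some $0<a_B<1$. Expand
\[
m^\pm\big(o+\omega(\sigma)(y-o)\big)=\sum_{j\ge0}b_j^\pm(y)\,\sigma^j .
\]
Each $b_j^\pm$ is a polynomial in $y$ of degree at most $j$. For $y\in Y$ the
left-hand side is holomorphic in $|\sigma|<1$, so
$\|b^\pm_j(y)\|\le2/\sqrt\delta$. For complex $y$ with $|y-o|\le3$ it is
holomorphic in a disc whose radius $\sigma_B>0$ depends only on $B$, so
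$\|b_j^\pm(y)\|\le2\sigma_B^{-j}/\sqrt\delta$. Hence
\[
P_k(\zeta)=\sum_{j\le k}a_B^j\big(b_j^+(\zeta\cdot\zeta,\zeta')
+\zeta_1b_j^-(\zeta\cdot\zeta,\zeta')\big)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mikhlin}]
Condition \eqref{MB} is invariant under dilations. Let $P_{k,t}$ be the
polynomial that Lemma \ref{approx} assigns to $m(\cdot/\sqrt t)$; it depends
continuously on $t$. Let $M\ge8$ be an integer, to be chosen in terms of $B$, and
put $l=Mk$. Define
\[
\mu_k(\xi)=\frac1{\Gamma(l)}\int_0^\infty P_{k,t}(\sqrt t\,\xi)\,
(lt|\xi|^2)^le^{-lt|\xi|^2}\,\frac{dt}t .
\]

This is an average of $P_{k,t}(\sqrt t\,\xi)$ in which $\tau=t|\xi|^2$ has the
gamma distribution of shape $l$ and mean $1$. We have
$\mathbb E e^{4k\tau}=(1-4/M)^{-l}\le e^{8k}$, and Chernoff's bound gives
$\mathbb P(\tau\notin[1/2,2])\le2e^{-l/6}$. By Cauchy's estimates, the part of
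$P_{k,t}$ that is homogeneous of degree $j$ lies in $C_B^k\Pol_j$. After
increasing $C_B$, we thus have
$\|m(\xi)-P_{k,t}(\sqrt t\,\xi)\|\le C_B^ke^{2k\tau}$ for all $\tau$. Lemma
\ref{approx} and the Cauchy-Schwarz inequality now give
\[
\|m(\xi)-\mu_k(\xi)\|\le C_Ba_B^k+2C_B^k\,e^{4k-Mk/12}.
\]
Fix $M$ so large that
\begin{equation}\label{L2}
\|m-\mu_k\|_{\M_2}\le c_B\,a_B^k,\qquad k\ge1 .
\end{equation}

Next, split $P_{k,t}$ into its homogeneous parts and replace $t$ by $t/l$. The
part of degree $j\le2k+1$, multiplied by $|\xi|^{2l-4}$, produces a symbol of the
form \eqref{laplace} with $d=2l+j-4$, times a factor not exceeding
\[
C_B^k\,\frac{\Gamma(l+j/2)}{\Gamma(l)\,l^{j/2}}\le C_B^k\,2^{j/2}.
\]
By Proposition \ref{poly}, the norms of $\mu_k$ in $\M_{4/3}$ and $\M_4$ are at
most $c_B^k$. We interpolate this with \eqref{L2}. For $\theta=4|1/p-1/2|\le1$ we
obtain
\[
\|\mu_{k+1}-\mu_k\|_{\M_p}\le c_B\big(a_B^{1-\theta}c_B^{\theta}\big)^k .
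\]
These bounds are summable when $\theta$ is small in terms of $B$. Since
$\mu_k\to m$ uniformly, the first assertion follows.

Given $p\ne2$, choose $1<K<p^*-1$. If $B$ is large in terms of $K$, then
$\Omega_K$ contains all the complex balls $|\zeta-\xi|\le|\xi|/B$ with real
$\xi\ne0$. By Cauchy's estimates, every holomorphic function bounded by $1$ on
$\Omega_K$ then satisfies \eqref{MB}. The last part of Theorem \ref{cone}
finishes the proof.
\end{proof}

\begin{rem}
Suppose that $B^kk!$ in \eqref{MB} is replaced by numbers $M_k\in(0,\infty]$ with
$(M_k/k!)^{1/k}\to\infty$. This covers the Gevrey conditions of order greater
than $1$, and any condition on a fixed number of derivatives. For every $B$ we
then have $M_k\ge c\,B^kk!$, with $c>0$ independent of $k$. By the last part of
Theorem \ref{mikhlin}, such a hypothesis gives a dimension-free bound for no
$p\ne2$.
\end{rem}

As an application, we obtain Calder\'on-Zygmund inequalities for elliptic systems
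that are uniform in the numbers of variables, unknowns and equations.

\begin{cor}\label{elliptic}
Let $\kappa>1$, and let $A$ be a homogeneous polynomial of degree $d\ge1$ with
\[
|\xi|^d|e|\le|A(\xi)e|\le\kappa|\xi|^d|e|,\qquad\xi\in\R^n,\quad e\in E_1 .
\]
If $(p^*-1)^d<(\kappa+1)/(\kappa-1)$, then
\[
\|(-\Delta)^{d/2}u\|_p\le c_{p,d,\kappa}\,\|A(D)u\|_p,
\qquad u\in C_c^\infty(\R^n;E_1).
\]
The opposite inequality holds for all $1<p<\infty$.
\end{cor}

\begin{proof}
The opposite inequality is contained in Proposition \ref{poly}. Let
$a=A(\xi)/|\xi|^d$. The symbol $b=(\kappa^2+1-2a^*a)/(\kappa^2-1)$ is a
self-adjoint contraction at every point. The generating function of the Chebyshev
polynomials $\mathsf T_j$ gives
\[
\kappa\,(a^*a)^{-1}
=I+2\sum_{j\ge1}\Big(\frac{\kappa-1}{\kappa+1}\Big)^j\,\mathsf T_j(b).
\]
Here $|\xi|^{2dj}\mathsf T_j(b)\in\Pol_{2dj}$. By Proposition \ref{poly} and the
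assumption on $p$, the series converges in $\M_p$. Hence
$\|(a^*a)^{-1}a^*\|_{\M_p}\le c_{p,d,\kappa}$, and this multiplier takes $A(D)u$
to $(-\Delta)^{d/2}u$.
\end{proof}

\begin{rem}
Several points are left undecided. We do not know what happens at the radius
$\varrho=\sqrt{p^*-1}$ in Theorem \ref{main}, or where in $[p^*-1,2p^*-1]$ the
critical value of $K$ in Theorem \ref{cone} lies. We have not determined the best
$\varepsilon_B$ in Theorem \ref{mikhlin}. Finally, the examples $S_d$ are
vector-valued. The positive results include scalar symbols, but the sharpness
statements refer to the operator-valued class.
\end{rem}

\end{document}
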